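\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fb}{\mathfrak b}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Free thermoelastic plates in Lipschitz domains]
{Bounded $H^\infty$-calculus for the thermoelastic plate equation with free boundary conditions in Lipschitz domains}
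\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear thermoelastic plate system with a free edge is studied in $H_p^2\times L^p\times L^p$ over a uniform Lipschitz domain in $\R^N$. We prove that, after an arbitrarily small shift, its operator has a bounded $H^\infty$-calculus of angle less than $\pi/2$ for all $p\in(1,\infty)$ with $-\frac1{2N}-\epsilon<\frac1p-\frac12<\frac5{2N}+\epsilon$. In the plane this covers $1<p\le4$, and for each $p>4$ there is a polygon on which generation fails. In uniform $C^1$-domains every $p\in(1,\infty)$ is admissible. Analyticity of the semigroup and maximal regularity, known so far for $C^4$-domains, are consequences.
\end{abstract}

\maketitle

\section{Introduction}

In the linear theory and with normalized constants, the deflection $u$ and the temperature $\theta$ of a thin plate occupying a domain $\Omega\subset\R^N$, $N\ge2$, satisfy
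\begin{equation}\label{1-1}
\begin{aligned}
u_{tt}+\Delta^2u+\Delta\theta&=f_1\quad\text{in }(0,\infty)\times\Omega,\\
\theta_t-\Delta\theta-\Delta u_t&=f_2\quad\text{in }(0,\infty)\times\Omega,
\end{aligned}
\end{equation}
with $u$, $u_t$ and $\theta$ prescribed at $t=0$. The edge $\Gamma=\partial\Omega$ is free and insulated if
\begin{equation}\label{1-2}
\begin{aligned}
\beta\Delta u+(1-\beta)\,\nu\cdot(\nabla^2u)\nu+\theta&=0,\\
\partial_\nu(\Delta u+\theta)+(1-\beta)\Div_\Gamma\big((\nabla^2u)\nu\big)_{\tan}&=0,\\
\partial_\nu\theta&=0
\end{aligned}
\end{equation}
on $(0,\infty)\times\Gamma$. Here $\nu$ is the outer unit normal, the index $\tan$ marks the tangential part, and $\beta\in(-\frac1{N-1},1)$ is Poisson's ratio. For $N=2$ these are the conditions of \cite{Lagnese}, Chapter~2. They are the natural boundary conditions of the energy, so they keep a weak meaning when $\Gamma$ has corners.

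For $U=(u,u_t,\theta)$, the homogeneous system reads $U_t=A(D)U$ with
\[
A(D)=\begin{pmatrix}0&1&0\\-\Delta^2&0&-\Delta\\0&\Delta&\Delta\end{pmatrix}
\quad\text{in}\quad \E_p:=H_p^2(\Omega)\times L^p(\Omega)\times L^p(\Omega).
\]
Write $A_p$ for the realization of $A(D)$ under \eqref{1-2}. Denk and Shibata \cite{DS19} proved that, in a uniform $C^4$-domain, $\lambda_0-A_p$ is $\mathcal R$-sectorial of angle less than $\pi/2$ for some $\lambda_0>0$. Our main result, Theorem~\ref{main}, strengthens the conclusion and weakens the hypothesis. For every $\lambda_0>0$, the operator $\lambda_0-A_p$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$ in each of the following cases:
\begin{itemize}
\item $\Omega$ is a uniform $C^1$-domain and $1<p<\infty$;
\item $\Omega$ is a uniform Lipschitz domain, $1<p<\infty$, and
\[
\frac12-\frac1{2N}-\epsilon<\frac1p<\frac12+\frac5{2N}+\epsilon,
\]
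where $\epsilon>0$ depends on $N$, $\beta$ and the Lipschitz constant.
\end{itemize}
For $N\le5$ the second case contains all $p\in(1,\frac{2N}{N-1}]$. In the physical dimension $N=2$, the interval $(1,4]$ is exactly the set of exponents that work for all Lipschitz domains (Theorem~\ref{corner}). We make no claim of optimality for $N\ge3$. On bounded domains, the semigroup decays exponentially off the generalized kernel (Corollary~\ref{stab}). The boundary operators in \cite{DS19} differ from \eqref{1-2} by lower-order terms, and Theorem~\ref{smooth} gives the calculus for them as well.

\medskip

Analyticity of thermoelastic semigroups in $L^2$ goes back to Liu and Renardy \cite{LR}. The free case was settled by Lasiecka and Triggiani \cite{LT} for smooth planar domains. In $L^p$, clamped plates were treated in \cite{NS} and \cite{DRS}, and free plates in \cite{DS17} and \cite{DS19}. A bounded $H^\infty$-calculus is known in the whole space \cite{DSS} and, for other boundary conditions, in rectangular domains \cite{FN}. The closest result on rough domains that we know of is due to Denk and Roodenburg \cite{DR}. It concerns the clamped, structurally damped plate and gives $\mathcal R$-sectoriality in weighted spaces over $C^{1,\kappa}$-domains. For \eqref{1-1}--\eqref{1-2} in Lipschitz domains, even analyticity for $p=2$ seems to be new.

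Our proof does not flatten the boundary. The key observation, in Section~\ref{s2}, is that the interior equations alone bound $u_t$ and $\theta$ in negative norms by the dissipation $\|\nabla\theta\|_2$. In a Lipschitz domain this suffices for analyticity in $L^2$. Section~\ref{s3} supplies local estimates for the biharmonic Neumann problem, starting from the translation method of Savar\'e \cite{Savare}. Estimates of this kind are known, see \cite{Verchota}, \cite{MM}, \cite{Barton} for Lipschitz domains and \cite{DK} for nearly flat ones. We prove them directly in the uniform local form we need. In Section~\ref{s4} we pass to $L^p$ by the methods of Blunck and Kunstmann \cite{BK} and of Auscher and Martell \cite{AM}. The larger range below $p=2$ comes from a Calder\'on--Zygmund decomposition of Sobolev functions. This idea is due to Auscher \cite{Auscher}, and a similar gain occurs for Hodge--Dirac operators \cite{McM}.

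\section{The Hilbert space case}\label{s2}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $(\cdot,\cdot)$ for the $L^2(\Omega)$-pairing. Further, $H^k:=H^k_2$ and $\Sigma_\vartheta:=\{z\ne0:|\arg z|<\vartheta\}$. A function on $\Omega$, such as $\nabla^2u$, is extended by zero when it is integrated over a larger set.

\begin{definition}
Let $0<r_0\le1$ and $K>0$. We call $\Omega$ an \emph{$(r_0,K)$-domain} if for each $x_0\in\Gamma$ there are Cartesian coordinates with origin $x_0$ and a $K$-Lipschitz function $\gamma\colon\R^{N-1}\to\R$ with $\gamma(0)=0$ such that
\[
\Omega\cap B(0,r_0)=\{x_N>\gamma(x')\}\cap B(0,r_0).
\]
A \emph{uniform Lipschitz domain} has this property for some pair $(r_0,K)$. A \emph{uniform $C^1$-domain} has it for every $K>0$, with $r_0$ depending on $K$.
\end{definition}

Bounded and exterior Lipschitz or $C^1$-domains are examples. From now on $\Omega$ is an $(r_0,K)$-domain. Its dilates $s\Omega$, $s\ge s_0$, are $(\min\{1,s_0\}r_0,K)$-domains. We use the following standard facts, with constants depending on $\Omega$ only through $r_0$ and $K$. There is an extension operator $e_\Omega$ which is bounded on all $H^k_p$ (\cite{Stein}, Chapter~VI). The norm of $H^2_p(\Omega)$ is equivalent to $\|u\|_p+\|\nabla^2u\|_p$. Integration along vertical lines in the charts gives
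\begin{equation}\label{strip}
\|w\|_{L^p(\Gamma_t)}\le Ct^{1/p}\|w\|_{H^1_p(\Omega)},\qquad
\Gamma_t:=\{x\in\Omega:\dist(x,\Gamma)<t\}.
\end{equation}

On the space $\mathbb S$ of complex symmetric $N\times N$-matrices, the map
$\cC M:=(1-\beta)M+\beta(\operatorname{tr}M)I$
is positive definite. Put $a(u,\phi):=(\cC\nabla^2u,\nabla^2\phi)$. Let $\Delta_\nu$ be the Neumann Laplacian, defined by its form on $H^1(\Omega)$. Let $\cD$ be the $L^2$-adjoint of $\nabla^2$ with domain $H^2(\Omega)$. Thus $\cD S=g$ means that $(S,\nabla^2\phi)=(g,\phi)$ for all $\phi\in H^2(\Omega)$. Where $\Gamma$ and $S$ are smooth, Green's formula reads
\begin{equation}\label{green}
(S,\nabla^2\phi)=(\Div\Div S,\phi)+\int_\Gamma(\nu\cdot S\nu)\,\partial_\nu\bar\phi
-\int_\Gamma\big(\nu\cdot\Div S+\Div_\Gamma(S\nu)_{\tan}\big)\bar\phi .
\end{equation}
For $S=\cC\nabla^2u+\theta I$ we have $\Div\Div S=\Delta^2u+\Delta\theta$, and the boundary terms contain the first two lines of \eqref{1-2}. We therefore define
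\[
A_2(u,v,\theta):=\big(v,\,-\cD(\cC\nabla^2u+\theta I),\,\Delta_\nu\theta+\Delta v\big)
\]
for all $u,v\in H^2(\Omega)$ and $\theta\in D(\Delta_\nu)$ with $\cC\nabla^2u+\theta I\in D(\cD)$.

It is useful to treat the Hessian as an independent unknown. Equip $Y:=L^2(\Omega;\mathbb S\times\C\times\C)$ with the scalar product $\langle\cdot,\cdot\rangle$ that belongs to $(\cC M,M)+\|v\|_2^2+\|\theta\|_2^2$. Set
\[
L(M,v,\theta):=\big(\nabla^2v,\,-\cD(\cC M+\theta I),\,\Delta_\nu\theta+\Delta v\big)
\]
for $v\in H^2(\Omega)$, $\theta\in D(\Delta_\nu)$ and $\cC M+\theta I\in D(\cD)$. With $J(u,v,\theta):=(\nabla^2u,v,\theta)$ we have $JA_2=LJ$. The operator $L$ is homogeneous of order two under dilations. It is dissipative, since $\Re\langle LW,W\rangle=-\|\nabla\theta\|_2^2$ for $W=(M,v,\theta)\in D(L)$.

\begin{lemma}\label{unit}
There are $\vartheta\in(\frac\pi2,\frac{3\pi}4)$, $\delta\in(0,\frac12)$ and $C>0$, depending only on $N,\beta,r_0,K$, with the following property. If $|\lambda|=1$ and $|\arg\lambda|\le\vartheta$, then $\lambda\in\rho(L)$, and
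\[
\|e^\psi(\lambda-L)^{-1}W\|_2\le C\|e^\psi W\|_2\qquad(W\in Y)
\]
for every bounded $2\delta$-Lipschitz function $\psi\colon\R^N\to\R$.
\end{lemma}

\begin{proof}
\textbf{(i)} For $X=(v,\theta)$ and $X'=(\phi,\eta)$ in $V:=H^2(\Omega)\times H^1(\Omega)$, let
\[
\fb_\lambda(X,X'):=\lambda(v,\phi)+\lambda^{-1}a(v,\phi)+(\theta,\Delta\phi)
+\lambda(\theta,\eta)+(\nabla\theta,\nabla\eta)-(\Delta v,\eta).
\]
The equation $(\lambda-L)(M,v,\theta)=(H,g,h)$ is equivalent to $M=\lambda^{-1}(H+\nabla^2v)$ together with
\begin{equation}\label{weak}
\fb_\lambda(X,X')=(g,\phi)+(h,\eta)-\lambda^{-1}(\cC H,\nabla^2\phi)\qquad(X'\in V).
\end{equation}
For $|\lambda|=1$ we have
\begin{equation}\label{real}
\Re\fb_\lambda(X,X)=\Re\lambda\,\big(\|v\|_2^2+a(v,v)+\|\theta\|_2^2\big)+\|\nabla\theta\|_2^2 .
\end{equation}
Hence $\fb_1$ induces an isomorphism from $V$ onto its antidual $V^*$.

\textbf{(ii)} Let $|\lambda|=1$ and $\Re\lambda\ge0$. Put $n:=\|X\|_V$ and $d:=\|\fb_\lambda(X,\cdot)\|_{V^*}$. We claim that $n\le Cd$. By \eqref{real}, $\|\nabla\theta\|_2^2\le dn$. In the sense of distributions in $\Omega$,
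\[
\lambda v+\lambda^{-1}\Delta^2v+\Delta\theta=\ell_1,\qquad
\lambda\theta-\Delta\theta-\Delta v=\ell_2,
\]
where $\|\ell_1\|_{H^{-2}}+\|\ell_2\|_{H^{-1}}\le Cd$ and $H^{-k}$ is the antidual of $H^k_0(\Omega)$. Apply $\Delta$ to the second equation and eliminate $\Delta^2v$. This gives
\[
\lambda v=\ell_1-2\Delta\theta+\lambda^{-1}(\Delta^2\theta+\Delta\ell_2),\qquad
\lambda\theta=\ell_2+\Delta\theta+\Delta v,
\]
and consequently
\begin{equation}\label{neg}
\|v\|_{H^{-3}}+\|\theta\|_{H^{-5}}\le C(d+\|\nabla\theta\|_2).
\end{equation}

Next, for each $\epsilon>0$,
\begin{equation}\label{ehr}
\|w\|_2\le\epsilon\|w\|_{H^1}+C_\epsilon\|w\|_{H^{-5}}\qquad(w\in H^1(\Omega)).
\end{equation}
Indeed, choose a smooth $\chi$ with $|\nabla^j\chi|\le C_jt^{-j}$ which equals $1$ on $\Omega\setminus\Gamma_t$ and vanishes on $\Gamma_{t/2}$ and outside $\Omega$. Interpolation in $\R^N$ gives $\|\chi w\|_2\le C_t\|w\|_{H^1}^{5/6}\|w\|_{H^{-5}}^{1/6}$. Now \eqref{ehr} follows from \eqref{strip} with small $t$ and Young's inequality.

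Finally, the choice $X'=(v,0)$ yields $a(v,v)\le\|v\|_2^2+\|\theta\|_2\|\Delta v\|_2+dn$. Together with \eqref{neg} and \eqref{ehr}, we obtain
\[
n^2\le C\big(\|v\|_2^2+\|\theta\|_2^2+dn\big)\le C\epsilon^2n^2+C_\epsilon(d^2+dn).
\]
For small $\epsilon$ this proves the claim.

\textbf{(iii)} By the method of continuity, $\fb_\lambda\colon V\to V^*$ is an isomorphism with uniformly bounded inverse for $|\lambda|=1$, $\Re\lambda\ge0$. A Neumann series extends this to $|\arg\lambda|\le\vartheta$ for some $\vartheta>\pi/2$.

For the weights we use Davies' perturbation argument. Mollification at scale one changes $\psi$ by at most $1$, so we may assume $|\nabla\psi|+|\nabla^2\psi|\le C\delta$. Then the form $\fb_\lambda(e^{-\psi}\cdot,e^\psi\cdot)$ differs from $\fb_\lambda$ by $O(\delta)$ in norm, and it is uniformly invertible for small $\delta$. Replacing $X'$ by $e^\psi X'$ in \eqref{weak}, we get $\|e^\psi X\|_V\le C\|e^\psi(H,g,h)\|_2$. The formula for $M$ completes the proof.
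\end{proof}

Given $\delta$, let $\Psi_r$ be the set of bounded real functions on $\R^N$ with Lipschitz constant at most $\delta/r$. By truncation, estimates for $\psi\in\Psi_r$ will also apply to $\psi=\pm\delta\dist(\cdot,E)/r$ for $E\subset\R^N$.

\begin{theorem}\label{hilbert}
For each $\lambda_0>0$ there are $\vartheta\in(\frac\pi2,\frac{3\pi}4)$, $\delta\in(0,\frac12)$ and $C>0$ such that the following holds.

a) If $|\lambda|\ge\lambda_0/2$ and $|\arg\lambda|\le\vartheta$, then $\lambda\in\rho(L)\cap\rho(A_2)$ and $J(\lambda-A_2)^{-1}=(\lambda-L)^{-1}J$. Moreover,
\begin{equation}\label{weight}
\|e^\psi\lambda(\lambda-L)^{-1}W\|_2\le C\|e^\psi W\|_2
\qquad\big(\psi\in\Psi_r,\ r\ge\tfrac12|\lambda|^{-1/2}\big).
\end{equation}

b) The operator $A_2$ generates an analytic $C_0$-semigroup in $\E_2$.

c) The operator $\lambda_0-L$ has a bounded $H^\infty(\Sigma_\mu)$-calculus for all $\mu>\pi-\vartheta$.
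\end{theorem}

\begin{proof}
a) The assertions on $L$ follow from Lemma~\ref{unit}, applied in $|\lambda|^{1/2}\Omega$. Let $F=(f,g,h)\in\E_2$ and $(M,v,\theta):=(\lambda-L)^{-1}JF$. Then $u:=(f+v)/\lambda$ belongs to $H^2(\Omega)$ and satisfies $\nabla^2u=M$. Hence $(\lambda-A_2)(u,v,\theta)=F$. If $(\lambda-A_2)U=0$, then $JU=0$ and $u=v/\lambda=0$.

b) The formula for $u$ and \eqref{weight} with $\psi=0$ show that $\lambda(\lambda-A_2)^{-1}$ is uniformly bounded for the $\lambda$ in a). The domain is dense because $\E_2$ is reflexive.

c) For $z\in\Sigma_\vartheta$ we have
\begin{equation}\label{shift}
|\lambda_0+z|\ge\tfrac12\max\{\lambda_0,|z|\}.
\end{equation}
So $\lambda_0-L$ is invertible, m-accretive, and sectorial of angle at most $\pi-\vartheta$. An injective m-accretive operator in a Hilbert space has a bounded $H^\infty$-calculus on every sector larger than its sector of sectoriality (\cite{Haase}, Sections~7.1 and~7.3).
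\end{proof}

\section{The stationary problem}\label{s3}

Let $O\subset\R^N$ be open. We say that $w\in H^2(\Omega\cap O)$ is \emph{free in $O$} if $a(w,\phi)=0$ for all $\phi\in C_c^\infty(O)$. By density, this identity extends to all $\phi\in H^2(\Omega\cap O)$ that vanish outside a compact subset of $O$. Free functions are biharmonic in $\Omega\cap O$, and they stay free when an affine function is added. It suffices to consider real ones.

In the next two lemmas, $\Omega=\{x_N>\gamma(x')\}$ with $\gamma$ $K$-Lipschitz and $\gamma(0)=0$. Put $\kappa:=8\max\{1,K\}$ and
\[
Z_r:=\{|x'|<r,\ |x_N|<\kappa r\},\qquad D_r:=\Omega\cap Z_r,\qquad
m(r):=\frac1r\int_{D_r}|\nabla^2w|^2 .
\]
The set $D_r$ is star-shaped with respect to the ball $B((\kappa-1)re_N,r)$. So Poincar\'e's inequality and extension operators on $D_r$ have bounds that are uniform in $\gamma$.

\begin{lemma}\label{layer}
Let $w$ be free in $Z_2$, and let $\tau(x'):=(\nabla w)(x',\gamma(x'))$ be the trace of its gradient. Then, with constants depending only on $N,\beta,K$,
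\begin{align}
\int_{D_1\cap\{x_N<\gamma(x')+t\}}|\nabla^2w|^2&\le Ct\,m(2)\qquad(t>0),\label{3-1}\\
\int_{|x'|<1}|\nabla'\tau|^2&\le C\,m(2),\label{3-2}\\
m(r)&\le C_1m(R)\qquad(0<r\le R\le2).\label{3-3}
\end{align}
\end{lemma}

\begin{proof}
After subtracting an affine function, $\|w\|^2_{H^2(D_2)}\le Cm(2)$. For \eqref{3-1} we may assume $t\le1$. Let $e(M):=\cC M\cdot M$ and $w_t:=w(\cdot+te_N)$. Choose $\chi\in C_c^\infty(Z_{3/2})$ with $0\le\chi\le1$ and $\chi=1$ on $Z_1$. For $\phi:=\chi(w_t-w)$ we have
\[
\nabla^2(w+\phi)=\chi\nabla^2w_t+(1-\chi)\nabla^2w+R,\qquad
\|R\|_2\le Ct\|w\|_{H^2(D_2)}.
\]
As $w$ is free, $\int_{D_{3/2}}e(\nabla^2w)\le\int_{D_{3/2}}e(\nabla^2(w+\phi))$. Convexity of $e$ and a change of variables give
\[
\int_\Omega\chi\,e(\nabla^2w)\le\int_\Omega\chi\,e(\nabla^2w_t)+Ct\,m(2)
\le\int_{\Omega+te_N}\chi\,e(\nabla^2w)+Ct\,m(2).
\]
This implies \eqref{3-1}.

The functions $\tau_t(x'):=t^{-1}\int_0^t(\nabla w)(x',\gamma(x')+s)\,ds$ tend to $\tau$ in $L^2$ as $t\to0$. By \eqref{3-1} they satisfy \eqref{3-2} uniformly, and hence so does $\tau$. In \eqref{3-3} we may scale to $R=2$. The case $r\ge1$ is trivial, and for $r<1$ we use \eqref{3-1} with $t=2\kappa r$.
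\end{proof}

\begin{lemma}\label{decay}
There are $\alpha\in(0,N-1)$ and $C>0$, depending only on $N,\beta,K$, such that
$m(r)\le Cr^\alpha m(2)$ for $0<r\le2$ whenever $w$ is free in $Z_2$. One can choose $\alpha$ so that $\alpha\to N-1$ as $K\to0$.
\end{lemma}

\begin{proof}
\textbf{(i)} We begin with a compactness property. Let $w_j$ be free in $Z_2$ for the domains $\Omega_j$ above $K$-Lipschitz graphs $\gamma_j$, and let $m_j(2)$ be bounded. Subtract affine functions, extend to $Z_2$, and pass to a subsequence. Then $\gamma_j\to\gamma$ locally uniformly, and $w_j\to w$ weakly in $H^2(Z_2)$ and strongly in $H^1(Z_2)$. Since $1_{\Omega_j}\to1_\Omega$ almost everywhere, $w$ is free in $Z_2$ for the limit domain $\Omega$.

Let $0\le\chi\in C_c^\infty(Z_2)$. Testing the equation for $w_j$ with $\chi(w_j-w)$ gives
$\int_{\Omega_j}\chi\,\cC\nabla^2w_j\cdot\nabla^2(w_j-w)\to0$. By weak convergence, the same holds with $\cC\nabla^2w$ in place of $\cC\nabla^2w_j$. Therefore $\int_{\Omega_j}\chi|\nabla^2(w_j-w)|^2\to0$, and $m_j(r)\to m(r)$ for all $r<2$. Integration along vertical lines also shows
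\[
\int_{|x'|<2}|\tau_j-\tau|^2\le C\|w_j-w\|_{H^1(Z_2)}\|w_j-w\|_{H^2(Z_2)}
+C\sup_{|x'|<2}|\gamma_j-\gamma|\;\|w\|^2_{H^2(Z_2)}\to0 .
\]

\textbf{(ii)} We show that there is a $j$ with $m(2^{-j})\le\frac12m(2)$ for all $\gamma$ and $w$. Iteration and \eqref{3-3} then give the first assertion.

Otherwise there are $\gamma_j$ and $w_j$ with $m_j(2)=1$ and $m_j(2^{-j})>\frac12$. By \eqref{3-3}, $(2C_1)^{-1}\le m_j(r)\le C_1$ for $2^{-j}\le r\le2$. By \eqref{3-2}, there is $r_j\in\{1,2^{-1},\dots,2^{1-j}\}$ with
\[
\int_{r_j/2<|x'|<r_j}|\nabla'\tau_j|^2\le C/j .
\]
Replace $w_j$ by $r_j^{(N-5)/2}w_j(r_j\cdot)$ and $\gamma_j$ by $r_j^{-1}\gamma_j(r_j\cdot)$. This turns $m_j(r)$ into $m_j(rr_j)$, and it turns the last integral into the one over $\frac12<|x'|<1$ without changing its value. By (i), we obtain a function $w$, free in $Z_2$, with $m(1)>0$ and $\nabla'\tau=0$ for $\frac12<|x'|<1$.

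Fix a ball $B'$ in this annulus. After subtracting an affine function, the traces of $\nabla w$ and $w$ vanish on the graph over $B'$. The extension of $w$ by zero then belongs to $H^2(B'\times(-2\kappa,2\kappa))$. It is biharmonic in this whole cylinder, because $w$ is free. It is therefore real-analytic, and since it vanishes below the graph, it is zero. Analyticity in the connected set $D_2$ now gives $w=0$ there, which contradicts $m(1)>0$.

\textbf{(iii)} Let $K\le1$, so that $\kappa=8$, and let any $\alpha<N-1$ be given. For $\gamma=0$, the regularity theory of coercive forms (\cite{Agmon}, Section~9) gives $\sup_{D_1}|\nabla^2w|^2\le Cm(2)$. Hence $m(2\sigma)\le C_2\sigma^{N-1}m(2)$ for $\sigma\le\frac12$. Fix $\sigma\le\frac12$ with $C_2\sigma^{N-1}<\sigma^\alpha$.

If $K$ is small enough, then $m(2\sigma)\le\sigma^\alpha m(2)$ for all $\gamma$ and $w$. Indeed, a sequence of counterexamples with $K_j\to0$ would, by (i), have a limit with $\gamma=0$, $m(2)\le1$ and $m(2\sigma)\ge\sigma^\alpha$. Iteration finishes the proof.
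\end{proof}

With $\alpha$ from Lemma~\ref{decay}, we define
\begin{equation}\label{q0}
q_0:=2+\frac2{N-1-\alpha}.
\end{equation}
Then $q_0>\frac{2N}{N-1}$, and $q_0\to\infty$ as $K\to0$.

We quote two real-variable criteria. Part a) is a special case of \cite{Shen}, Theorem~4.2.3, and part b) is a special case of \cite{AM}, Theorem~3.1. The symbol $\cM$ denotes the uncentred Hardy--Littlewood maximal operator.

\begin{theorem}\label{realvar}
Let $2<s<q<\infty$ and $c>0$. The constants $C$ below depend only on $N,s,q,c$.

a) Let $B_0$ be a ball, $\Phi\in L^2(4B_0)$ and $G\in L^s(4B_0)$. Suppose that for each ball $B\subset2B_0$ with $|B|\le2^{-N}|B_0|$ there is a bound $|\Phi|\le|\Phi_1|+|\Phi_2|$ on $2B$ with
\[
\fint_{2B}|\Phi_1|^2\le c\fint_{4B}|G|^2,\qquad
\Big(\fint_{2B}|\Phi_2|^q\Big)^{2/q}\le c\fint_{4B}\big(|\Phi|^2+|G|^2\big).
\]
Then $(\fint_{B_0}|\Phi|^s)^{1/s}\le C(\fint_{4B_0}|\Phi|^2)^{1/2}+C(\fint_{4B_0}|G|^s)^{1/s}$.

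b) Let $\Phi\in L^2(\R^N)$ and $G\in L^s(\R^N)$. Suppose that for each cube $Q$ there is a bound $|\Phi|\le|\Phi_1|+|\Phi_2|$ on $Q$ with
\[
\fint_Q|\Phi_1|^2\le c\inf_Q\cM(|G|^2),\qquad
\Big(\fint_Q|\Phi_2|^q\Big)^{2/q}\le c\inf_Q\cM(|\Phi|^2).
\]
Then $\|\Phi\|_{L^s(\R^N)}\le C\|G\|_{L^s(\R^N)}$.
\end{theorem}

\begin{lemma}\label{elliptic}
Let $\Omega$ be an $(r_0,K)$-domain and $2\le s<q_0$. Suppose that $w\in H^2(\Omega)$ and $H,g\in L^2$ satisfy $a(w,\phi)=(H,\nabla^2\phi)+(g,\phi)$ for all $\phi\in H^2(\Omega)$. Then
\[
\|e^\psi\nabla^2w\|_s\le C\big(\|e^\psi\nabla^2w\|_2+\|e^\psi H\|_s+\|e^\psi g\|_s\big)
\]
for all bounded $1$-Lipschitz functions $\psi$, with $C=C(N,\beta,r_0,K,s)$.
\end{lemma}

\begin{proof}
We may assume $s>2$, and we fix $q\in(s,q_0)$.

\textbf{(i)} First let $\Omega$ be an epigraph and $w$ be free in $Z_4$ with $m(4)=1$. For $x\in D_1$ put $d:=x_N-\gamma(x')$. The interior estimate for biharmonic functions on $B(x,cd)$, combined with Lemma~\ref{decay} centred at $(x',\gamma(x'))$, gives $|\nabla^2w(x)|^2\le Cd^{1-N+\alpha}$. We sum over the layers $d\approx2^{-i}$ and use \eqref{3-1}:
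\[
\int_{D_1}|\nabla^2w|^q\le C\sum_{i\ge0}2^{i(N-1-\alpha)(q-2)/2}\,2^{-i}\le C .
\]
The series converges by \eqref{q0}. Now return to an $(r_0,K)$-domain. Scaling, and covering by boundary cylinders and interior balls, show that
\begin{equation}\label{RH}
\Big(\fint_B|\nabla^2w|^q\Big)^{1/q}\le C\Big(\fint_{2B}|\nabla^2w|^2\Big)^{1/2}
\end{equation}
whenever $B$ is a ball of radius at most $r_0$ and $w$ is free in $2B$.

\textbf{(ii)} Let $w$ be as in the lemma, and let $B_0$ be a ball of radius $r_1:=r_0/(16\kappa)$ that meets $\Omega$. If $4B_0\subset\Omega$, put $D:=4B_0$. Otherwise use the chart at a point of $\Gamma\cap4B_0$ and put $D:=D_{8r_1}$. In both cases $\Omega\cap4B_0\subset D\subset\Omega$.

For $\phi\in C_c^\infty(4B_0)$ we have $\phi(x)=\int_0^\infty t\,\partial_N^2\phi(x+te_N)\,dt$. Hence $(g,\phi)=(g^\sharp,\partial_N^2\phi)$, where
\[
g^\sharp(y):=\int_0^\infty t\,(1_{\Omega\cap4B_0}g)(y-te_N)\,dt\qquad(y\in4B_0).
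\]
This function vanishes outside $\Omega$, and $\|g^\sharp\|_{L^s(4B_0)}\le C\|g\|_{L^s(4B_0)}$. With $G:=H+g^\sharp e_N\otimes e_N$, we get $a(w,\phi)=(G,\nabla^2\phi)$ for these $\phi$.

Let $B$ be a ball as in Theorem~\ref{realvar}~a). The Riesz theorem in $H^2(D)$ modulo affine functions gives $w_B$ with
\[
\int_D\cC\nabla^2w_B\cdot\nabla^2\bar\phi=\int_{D\cap4B}G\cdot\nabla^2\bar\phi\qquad(\phi\in H^2(D))
\]
and $\|\nabla^2w_B\|_{L^2(D)}\le C\|G\|_{L^2(4B)}$. The difference $w-w_B$ is free in $4B$. By \eqref{RH}, Theorem~\ref{realvar}~a) applies with $\Phi=\nabla^2w$, $\Phi_1=\nabla^2w_B$ and $\Phi_2=\Phi-\Phi_1$. Thus
\[
\|\nabla^2w\|_{L^s(B_0)}\le C\big(\|\nabla^2w\|_{L^2(4B_0)}+\|H\|_{L^s(4B_0)}+\|g\|_{L^s(4B_0)}\big).
\]
The oscillation of $\psi$ on $4B_0$ is bounded. It remains to sum over a covering of bounded overlap and to use $\ell^2\subset\ell^s$.
\end{proof}

\section{The case of a uniform Lipschitz domain}\label{s4}

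Fix $\lambda_0>0$, and take $\vartheta$ and $\delta$ from Theorem~\ref{hilbert}. We abbreviate
\[
\cA:=\lambda_0-A_2,\qquad\cL:=\lambda_0-L,\qquad R_z:=z(z+\cA)^{-1}\quad(z\in\Sigma_\vartheta).
\]
The exponents under consideration are those with
\begin{equation}\label{range}
1<p<\infty,\qquad\frac1{q_0}<\frac1p<1-\frac1{q_0}+\frac2N .
\end{equation}

\begin{lemma}\label{smoothing}
Let $p\ne2$ satisfy \eqref{range}. For each sufficiently large integer $k$ there is $C>0$ such that, for all $z\in\Sigma_\vartheta$, $r:=|z|^{-1/2}$, $\psi\in\Psi_r$ and $F=(f,g,h)\in\E_2$,
\begin{align}
\|e^\psi JR_z^kF\|_p&\le Cr^{\frac Np-\frac N2}\|e^\psi JF\|_2&&\text{if }p>2,\label{up}\\
\|e^\psi JR_z^kF\|_2&\le Cr^{\frac N2-\frac Np}\big(\|e^\psi JF\|_p+r^{-2}\|e^\psi f\|_p\big)&&\text{if }p<2.\label{down}
\end{align}
\end{lemma}

\begin{proof}
\textbf{(i)} Put $\lambda:=\lambda_0+z$ and $t:=|\lambda|^{-1/2}$. By \eqref{shift}, $t\le\sqrt2r$. Moreover, $R_z=\frac z\lambda\,\lambda(\lambda-A_2)^{-1}$ and $|z/\lambda|=(t/r)^2$. So for $2k\ge\frac N2+2$ it suffices to prove the estimates with $\lambda(\lambda-A_2)^{-1}$ in place of $R_z$ and with powers of $t$ in place of those of $r$. The dilation $F\mapsto(t^{-2}f,g,h)(t\,\cdot)$ reduces this to $|\lambda|=1$. The dilated domains have common Lipschitz parameters, the weight becomes $1$-Lipschitz, and \eqref{weight} holds for $\pm\psi$.

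\textbf{(ii)} For $W_0\in Y$, let $W_j=(M_j,v_j,\theta_j):=\lambda^j(\lambda-L)^{-j}W_0$. For $j\ge1$ this means
\begin{align}
\nabla^2v_j&=\lambda(M_j-M_{j-1}),\label{e1}\\
\cD(\cC M_j+\theta_jI)&=\lambda(v_{j-1}-v_j),\label{e2}\\
-\Delta_\nu\theta_j&=\Delta v_j+\lambda(\theta_{j-1}-\theta_j).\label{e3}
\end{align}
By \eqref{weight} and \eqref{e1}, $\|e^\psi W_j\|_2+\|e^\psi\nabla^2v_j\|_2\le C_j\|e^\psi W_0\|_2$. Call $s\in[2,\infty)$ \emph{admissible} if, for all large $j$,
\[
\|e^\psi(v_j,\theta_j)\|_s\le C_j\|e^\psi W_0\|_2,
\]
uniformly in $W_0$, $\lambda$, $\psi$ and the dilation. Thus $2$ is admissible.

Let $s<q_0$ be admissible. Subtracting \eqref{e2} for consecutive indices, we find
\[
a(v_j,\phi)=\lambda(\theta_{j-1}-\theta_j,\Delta\phi)+\lambda^2(2v_{j-1}-v_j-v_{j-2},\phi)\qquad(\phi\in H^2(\Omega)).
\]
So Lemma~\ref{elliptic} bounds $\|e^\psi\nabla^2v_j\|_s$ for large $j$. Now let $\tilde s\in[s,\infty)$ satisfy $\frac1s-\frac1{\tilde s}<\frac2N$. Sobolev's inequality on the sets $D$ from the proof of Lemma~\ref{elliptic}, followed by summation, bounds $\|e^\psi v_j\|_{\tilde s}$.

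For $\theta_j$, recall that the kernel of $e^{\xi\Delta_\nu}$ is dominated by $C\xi^{-N/2}e^{C\xi}e^{-c|x-y|^2/\xi}$, since $\Omega$ is an extension domain (\cite{Ouhabaz}, Chapter~6). By scaling, the constants can be chosen uniformly for our dilates. For large $\omega$, the Laplace transform and Young's inequality give
\[
\|e^\psi(\omega-\Delta_\nu)^{-1}\eta\|_{\tilde s}\le C\|e^\psi\eta\|_s .
\]
With \eqref{e3}, this bounds $\|e^\psi\theta_j\|_{\tilde s}$. Hence $\tilde s$ is admissible. After finitely many steps, every $s\in[2,\infty)$ with $\frac1s>\frac1{q_0}-\frac2N$ is admissible.

\textbf{(iii)} Let $2<p<q_0$ and $W_0=JF$. Then $M_k=\nabla^2u_k$, where $u_k\in H^2(\Omega)$ is the first component of $\lambda^k(\lambda-A_2)^{-k}F$. Lemma~\ref{elliptic}, applied to \eqref{e2}, bounds $\|e^\psi M_k\|_p$. This proves \eqref{up}.

\textbf{(iv)} Let $p<2$. By \eqref{range}, the conjugate exponent $p'$ is admissible. Put $\mathcal I(M,v,\theta):=(M,-v,\theta)$. The definitions give $\mathcal IL\mathcal I\subset L^*$, and equality holds because $1$ lies in both resolvent sets. Form the sequence $W_j$ with $\bar\lambda$ in place of $\lambda$. By \eqref{e2},
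\begin{align*}
\langle J\lambda^k(\lambda-A_2)^{-k}F,\mathcal IW_0\rangle
&=(\nabla^2f,\cC M_k)-(g,v_k)+(h,\theta_k)\\
&=\lambda(f,v_{k-1}-v_k)-(g,v_k)+(h-\Delta f,\theta_k).
\end{align*}
The matrix $M_k$ has disappeared. By (ii) with the weight $-\psi$, the right-hand side is at most $C(\|e^\psi JF\|_p+\|e^\psi f\|_p)\|e^{-\psi}W_0\|_2$ in modulus. This proves \eqref{down}.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be an $(r_0,K)$-domain, let $-\frac1{N-1}<\beta<1$, and let $p$ satisfy \eqref{range} with $q_0>\frac{2N}{N-1}$ from \eqref{q0}.

a) There is a unique closed, densely defined operator $A_p$ in $\E_p$ whose resolvent exists for $\Re\lambda>0$ and agrees with that of $A_2$ on $\E_2\cap\E_p$. For every $\lambda_0>0$, the operator $\lambda_0-A_p$ has a bounded $H^\infty$-calculus of angle at most $\pi-\vartheta<\frac\pi2$. Here $\vartheta$ is the angle from Theorem~\ref{hilbert}, which does not depend on $p$.

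b) The operator $\lambda_0-A_p$ is $\mathcal R$-sectorial of angle at most $\pi-\vartheta$. In particular, $A_p$ generates an analytic $C_0$-semigroup and has maximal $L^q$-regularity on bounded intervals for $1<q<\infty$. Moreover, $D((\lambda_0-A_p)^s)=[\E_p,D(A_p)]_s$ for $0<s<1$.

c) If $\Omega$ is a uniform $C^1$-domain, then a) and b) hold for all $p\in(1,\infty)$.
\end{theorem}

\begin{proof}
Fix angles $\pi-\vartheta<\mu'<\mu<\frac\pi2$. Let $\mathcal H$ be the class of holomorphic functions $\varphi$ on $\Sigma_\mu$ with $|\varphi(z)|\le C(1+|z|)^{-\epsilon}$ for some $C>0$ and $\epsilon\in(0,1)$. Since $\cA$ and $\cL$ are invertible, the Dunford integral over $\partial\Sigma_{\mu'}$ defines $\varphi(\cA)$ and $\varphi(\cL)$, and $J\varphi(\cA)=\varphi(\cL)J$. The main step is the estimate
\begin{equation}\label{key}
\|J\varphi(\cA)F\|_p\le C\|\varphi\|_\infty\|F\|_{\E_p}\qquad(\varphi\in\mathcal H,\ F\in\E_2\cap\E_p).
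\end{equation}
For $p=2$ it follows from Theorem~\ref{hilbert}~c).

Assume $\|\varphi\|_\infty\le1$. For a large integer $k$ and $r>0$, put
\[
P_r:=1-(1-R_{r^{-2}}^k)^N,\qquad\varphi_r(z):=\varphi(z)\big(1-(1+r^2z)^{-k}\big)^N .
\]
Then $P_r$ is a fixed linear combination of the operators $R_{r^{-2}}^{jk}$, $1\le j\le N$, and
\begin{equation}\label{split}
\varphi(\cA)=\varphi_r(\cA)+P_r\varphi(\cA),\qquad
|\varphi_r(z)|\le C\min\{1,r^2|z|\}^N .
\end{equation}

\textbf{(i)} \emph{The case $p>2$.} Choose $q\in(p,q_0)$, and take $k$ so large that \eqref{up} holds with exponent $q$. Let $U:=\varphi(\cA)F$, and let $Q$ be a cube of side length $r$. We write $JU=\varphi_r(\cL)JF+JP_rU$. By \eqref{up} with $\psi=-\delta\dist(\cdot,Q)/r$,
\[
\Big(\fint_Q|JP_rU|^q\Big)^{2/q}\le Cr^{-N}\|e^\psi JU\|_2^2\le C\inf_Q\cM(|JU|^2).
\]
Put $E_0:=4Q$ and $E_i:=2^{i+2}Q\setminus2^{i+1}Q$ for $i\ge1$. For $i\ge1$, the Dunford integral, \eqref{weight} and \eqref{shift} give
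\[
\|\varphi_r(\cL)1_{E_i}JF\|_{L^2(Q)}
\le C\int_0^\infty(r^2\xi)^Ne^{-c2^ir\sqrt\xi}\,\frac{d\xi}\xi\;\|JF\|_{L^2(E_i)}
\le C4^{-iN}\|JF\|_{L^2(E_i)} .
\]
For $i=0$ the resulting bound holds by Theorem~\ref{hilbert}~c). Summation yields
\[
\fint_Q|\varphi_r(\cL)JF|^2\le C\inf_Q\cM(|JF|^2).
\]
Now Theorem~\ref{realvar}~b) shows that $\|JU\|_p\le C\|JF\|_p$.

\textbf{(ii)} \emph{The case $p<2$.} For $\Phi=(\Phi^1,\Phi^2,\Phi^3)$ on $\R^N$, let
\[
\Lambda\Phi:=\big((1-\Delta)^{-1}\Phi^1,\Phi^2,\Phi^3\big)\big|_\Omega .
\]
This maps $L^p(\R^N;\C^3)$ onto $\E_p$. It has the bounded right inverse $(f,g,h)\mapsto((1-\Delta)e_\Omega f,e_\Omega g,e_\Omega h)$, which does not depend on $p$. The operator $T:=J\varphi(\cA)\Lambda$ is bounded in $L^2$, and the range \eqref{range} is open. By the Marcinkiewicz theorem, it therefore suffices to prove
\begin{equation}\label{wt}
|\{|T\Phi|>\varrho\}|\le C\varrho^{-p}\|\Phi\|^p_{L^p(\R^N)}\qquad(\Phi\in L^2\cap L^p,\ \varrho>0)
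\end{equation}
for every $p<2$ in this range. Take $k\ge2$ so large that \eqref{down} holds.

\emph{The decomposition.} Choose disjoint dyadic cubes $Q_i$, of side length $r_i$, such that $\varrho^p<\fint_{Q_i}|\Phi|^p\le2^N\varrho^p$ and $|\Phi|\le\varrho$ almost everywhere outside their union. Then $\Upsilon:=\sum|Q_i|\le\varrho^{-p}\|\Phi\|_{L^p}^p$. Put $b_i:=1_{Q_i}\Phi$ and
\[
\eta_r:=\Big(\int_{B(0,r)}e^{y_1}dy\Big)^{-1}1_{B(0,r)}\le|B(0,r)|^{-1}1_{B(0,r)} .
\]
Every solution of $\Delta w=w$ near $\overline{B(0,r)}$ satisfies $\int\eta_rw=w(0)$. Indeed, the spherical means of $w$ are $w(0)$ times the normalized regular radial solution, and $w=e^{y_1}$ determines the constant. Hence, if $E$ is the kernel of $(1-\Delta)^{-1}$, then $E-E*\eta_r$ vanishes for $|x|>r$. It follows that
\[
F_i=(f_i,g_i,h_i):=\Lambda(b_i-\eta_{r_i}*b_i)
\]
is supported in $3Q_i$, even before restriction to $\Omega$. By Poincar\'e's inequality,
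$\|JF_i\|_p+r_i^{-2}\|f_i\|_p\le C\varrho r_i^{N/p}$.
So for $z\in\Sigma_\vartheta$, $t:=|z|^{-1/2}$ and $1\le j\le N$, estimate \eqref{down} gives
\begin{equation}\label{atom}
\|e^{\psi_{i,t}}JR_z^{jk}F_i\|_2\le C\varrho\,r_i^{\frac Np}t^{\frac N2-\frac Np}\Big(1+\frac{r_i^2}{t^2}\Big),
\qquad\psi_{i,t}:=\frac\delta t\dist(\cdot,3Q_i).
\end{equation}

Let $\Phi_0:=\Phi-\sum b_i+\sum\eta_{r_i}*b_i$. We have $|\eta_{r_i}*b_i|\le C\varrho1_{3Q_i}$. Also $\|\sum1_{3Q_i}\|_{L^2}^2\le C\Upsilon$, because $\sum\int_{3Q_i}|w|\le C\int_{\bigcup Q_i}\cM w$ for $w\in L^2(\R^N)$. Thus the series converge in $L^2$, and $\|\Phi_0\|_{L^2}^2\le C\varrho^{2-p}\|\Phi\|_{L^p}^p$. By \eqref{split},
\begin{equation}\label{three}
T\Phi=T\Phi_0+\varphi(\cL)\sum_iJP_{r_i}F_i+\sum_iJ\varphi_{r_i}(\cA)F_i .
\end{equation}
By Fatou's lemma, it is enough to estimate finite partial sums uniformly.

\emph{The first two terms.} For $W\in Y$, we use \eqref{atom} with $t=r_i$ and then Kolmogorov's inequality:
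\[
\sum_i|\langle JP_{r_i}F_i,W\rangle|
\le C\varrho\sum_i\int_{Q_i}\cM(|W|^2)^{1/2}\le C\varrho\Upsilon^{1/2}\|W\|_2 .
\]
Hence the first two terms in \eqref{three} have squared $L^2$-norm at most $C\varrho^{2-p}\|\Phi\|_{L^p}^p$.

\emph{The third term.} Write $r=r_i$, and let
\[
\Xi(z):=\frac1{(k-2)!}\int_0^z(z-\zeta)^{k-2}\varphi_r(\zeta)\,d\zeta .
\]
Then $|\Xi(z)|\le C|z|^{k-1}\min\{1,r^2|z|\}^N$. We integrate by parts $k-1$ times in the Dunford integral. The boundary terms vanish because $\varphi_r\in\mathcal H$, and we obtain
\[
\varphi_r(\cA)=\frac{(k-1)!}{2\pi\mathrm i}\int_{\partial\Sigma_{\mu'}}z^{-k}\,\Xi(z)R_{-z}^k\,dz .
\]
The norm of $e^{-\psi_{i,t}}$ in $L^2(\R^N\setminus5Q_i)$ is at most $Ct^{N/2}e^{-cr/t}$. So \eqref{atom} and the Cauchy--Schwarz inequality give
\begin{align*}
\|J\varphi_r(\cA)F_i\|_{L^1(\Omega\setminus5Q_i)}
&\le C\varrho r^N\int_0^\infty\min\Big\{1,\frac rt\Big\}^{2N}\Big(\frac tr\Big)^{N-\frac Np}\Big(1+\frac{r^2}{t^2}\Big)e^{-cr/t}\,\frac{dt}t\\
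&\le C\varrho|Q_i| .
\end{align*}
Since $|\bigcup5Q_i|\le5^N\Upsilon$, Chebyshev's inequality now yields \eqref{wt}. This proves \eqref{key}.

\textbf{(iii)} \emph{Proof of a).} We still need the $L^p$-norm of the first component. The function $\tilde\varphi(z):=(\varphi(z)-\varphi(\lambda_0))/(\lambda_0-z)$ belongs to $\mathcal H$, and $\|\tilde\varphi\|_\infty\le C\|\varphi\|_\infty$ by the maximum principle. We have
\[
\varphi(\cA)F=\varphi(\lambda_0)F+A_2\tilde\varphi(\cA)F .
\]
So the first component of $\varphi(\cA)F$ is $\varphi(\lambda_0)f$ plus the second component of $\tilde\varphi(\cA)F$. Applying \eqref{key} to $\varphi$ and $\tilde\varphi$, we get
\begin{equation}\label{calc}
\|\varphi(\cA)F\|_{\E_p}\le C\|\varphi\|_\infty\|F\|_{\E_p}\qquad(\varphi\in\mathcal H,\ F\in\E_2\cap\E_p).
\end{equation}

Take $\varphi(\zeta)=z/(z+\zeta)$. Then \eqref{calc} shows that $R_z$ extends to $\E_p$, with uniform bounds on each sector of angle less than $\pi-\mu$. As $\lambda_0>0$ is arbitrary, the resolvent of $A_2$ extends to a pseudo-resolvent in $\E_p$ on a set containing $\{\Re\lambda>0\}$.

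For $F\in\E_2\cap\E_p$ and $z\to+\infty$, the vectors $R_zF$ converge to $F$ in $\E_2$ and are bounded in $\E_p$. Hence they converge to $F$ weakly in $\E_p$, and by density this holds for all $F\in\E_p$. The pseudo-resolvent is therefore injective with dense range. So it is the resolvent of a unique densely defined operator $A_p$. The Dunford integrals of $\lambda_0-A_p$ and $\cA$ agree on $\E_2\cap\E_p$. Since $\mu>\pi-\vartheta$ was arbitrary, \eqref{calc} proves a).

\textbf{(iv)} The space $\E_p$ is isomorphic to a closed subspace of an $L^p$-space, so it is a UMD space. Hence b) follows from a) by \cite{DHP}, Theorems~2.5, 4.4 and~4.5. In c), we choose $K$ so small that \eqref{range} holds for the given $p$. The numbers $\vartheta$ and $\delta$ need not be changed, since only the conclusions of Theorem~\ref{hilbert} were used.
\end{proof}

\begin{remark}
The shift cannot be dropped. On a bounded domain, $U(t)=(t,1,0)$ is an unbounded orbit of the semigroup.
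\end{remark}

If both $p$ and $p'$ satisfy \eqref{range}, then $A_p$ is given by the weak formulation. In the following, $\Delta_{\nu,p}$ denotes the generator of the Neumann heat semigroup in $L^p(\Omega)$.

\begin{lemma}\label{domain}
Let $q_0'<p<q_0$. Then $D(A_p)$ consists of all $U=(u,v,\theta)$ with $u,v\in H_p^2(\Omega)$ and $\theta\in D(\Delta_{\nu,p})$ for which there is $g\in L^p(\Omega)$ such that
\[
a(u,\phi)+(\theta,\Delta\phi)=-(g,\phi)\qquad(\phi\in H^2_{p'}(\Omega)).
\]
For such $U$ we have $A_pU=(v,g,\Delta_{\nu,p}\theta+\Delta v)$.
\end{lemma}

\begin{proof}
The operator $A_p^w$ described in the lemma is closed. It agrees with $A_p$ on the core $(1-A_2)^{-1}(\E_2\cap\E_p)$. Thus $A_p\subset A_p^w$, and likewise $A_{p'}\subset A_{p'}^w$. It remains to show that $1-A_p^w$ is injective.

The equation $(1-A_p^w)U=(0,g,0)$ says that $v=u$, $\theta=(1-\Delta_{\nu,p})^{-1}\Delta u$, and
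\[
(u,\phi)+a(u,\phi)+\big((1-\Delta_{\nu,p})^{-1}\Delta u,\Delta\phi\big)=(g,\phi)\qquad(\phi\in H^2_{p'}(\Omega)).
\]
The form on the left is Hermitian. By Theorem~\ref{main}, the corresponding problem in $H^2_{p'}(\Omega)$ is solvable for every right-hand side $\tilde g\in L^{p'}(\Omega)$. If $g=0$, we insert that solution for $\phi$ and find $(u,\tilde g)=0$. Hence $U=0$.
\end{proof}

\begin{corollary}\label{stab}
In Theorem~\ref{main}, let $\Omega$ be bounded. Then $A_p$ has compact resolvent, and $\sigma(A_p)=\sigma(A_2)\subset\{\Re\lambda<0\}\cup\{0\}$. The semigroup is exponentially stable on the kernel of the spectral projection for the eigenvalue $0$.
\end{corollary}

\begin{proof}
Let $U_n$ be bounded in $D(A_2)$. Then $u_n$ and $v_n$ are bounded in $H^2$, and $\theta_n$ is bounded in $H^1$. Along a subsequence, all three converge in $L^2$. Testing the equation for $u_n-u_m$ with $u_n-u_m$ shows that $u_n$ converges in $H^2$. So $A_2$ has compact resolvent.

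By means of $\Lambda$ and its right inverse, we regard the resolvent as an operator in $L^p(\R^N;\C^3)$. Its compactness and its spectrum then carry over to all $p$ in the open range \eqref{range} by interpolation (\cite{Davies}, Section~1.6). The location of the spectrum follows from Theorem~\ref{hilbert}~a), since $\lambda_0$ is arbitrary. By analyticity, only finitely many eigenvalues lie in $\{\Re\lambda\ge-1\}$, and the growth bound equals the spectral bound. This gives the last assertion.
\end{proof}

\section{The case of a uniform $C^4$-domain}

In this section, $0\le\beta<1$, $1<p<\infty$, and $\Omega$ is a uniform $C^4$-domain in the sense of \cite{DS19}, Definition~3.1. Such a domain is also a uniform $C^1$-domain. With the Laplace--Beltrami operator $\Delta'$, the boundary operator of \cite{DS19} is
\[
B(D)U:=\big(\Delta u-(1-\beta)\Delta'u+\theta,\ \partial_\nu(\Delta u+(1-\beta)\Delta'u),\ \partial_\nu\theta\big).
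\]
A \emph{lower-order term} is an operator $B'U=(b_1u,b_2u,b_3\theta)$, where $b_1,b_2,b_3$ are differential operators of orders at most $1,2,0$ with coefficients in $H^2_\infty$, $H^1_\infty$, $H^1_\infty$, respectively. Let $A_p^{B'}$ be the realization of $A(D)$ in $\E_p$ with domain
\[
\{U\in\E_p^{(2)}:(B(D)+B')U=0\text{ on }\Gamma\},\qquad
\E_p^{(2)}:=H_p^4\times H_p^2\times H_p^2 .
\]
The following is contained in \cite{DS19}, Theorems~3.2 and~3.3 and Lemma~3.4. Part b) goes back to \cite{DS17}, Theorem~1.4.

\begin{theorem}\label{DS}
For each lower-order term $B'$ there are $\lambda_1\ge1$, $\vartheta_1>\frac\pi2$ and $C>0$ such that the following holds for all $\lambda\in\lambda_1+\Sigma_{\vartheta_1}$.

a) We have $\lambda\in\rho(A_p^{B'})$ and $\|\lambda(\lambda-A_p^{B'})^{-1}\|\le C$.

b) For $G=(g_1,g_2,g_3)\in H^2_p\times H^1_p\times H^1_p$, the problem $(\lambda-A(D))V=0$ in $\Omega$, $B(D)V=G$ on $\Gamma$, has a unique solution $V\in\E_p^{(2)}$, and
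\[
|\lambda|\,\|V\|_{\E_p}\le C\big(\|G\|_{H^2_p\times H^1_p\times H^1_p}
+|\lambda|^{1/2}\|G\|_{H^1_p\times L^p\times L^p}+|\lambda|\,\|g_1\|_p\big).
\]
\end{theorem}

\begin{theorem}\label{smooth}
The domain of $A_p$ is the set of all $U\in\E_p^{(2)}$ satisfying \eqref{1-2}. For every lower-order term $B'$, including $B'=0$, and all large $\lambda_2$, the operator $\lambda_2-A_p^{B'}$ has a bounded $H^\infty$-calculus of angle less than $\frac\pi2$.
\end{theorem}

\begin{proof}
\textbf{(i)} On $\Gamma$ we have $\Delta u=\Delta'u+\nu\cdot(\nabla^2u)\nu+(\Div_\Gamma\nu)\partial_\nu u$. Both $\partial_\nu\Delta'u$ and $\Div_\Gamma((\nabla^2u)\nu)_{\tan}$ have the principal part $\sum(\delta_{ij}-\nu_i\nu_j)\nu_l\,\partial_i\partial_j\partial_lu$. Their remaining coefficients contain at most two derivatives of $\nu\in H^3_\infty$. So \eqref{1-2} is equivalent to $(B(D)+B_*)U=0$ for a lower-order term $B_*$.

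In the present domains, $D(\Delta_{\nu,p})=\{\theta\in H^2_p:\partial_\nu\theta=0\}$ by classical elliptic theory. Green's formula \eqref{green} and Lemma~\ref{domain}, with $K$ small, give $A_p^{B_*}\subset A_p$. The resolvent sets intersect, so the two operators are equal.

\textbf{(ii)} Let $B'$ be arbitrary. Choose $\lambda_1$ and $\vartheta_1$ such that Theorem~\ref{DS} applies to $0$, $B'$ and $B_*$. For $\lambda\in\lambda_1+\Sigma_{\vartheta_1}$, put $t:=|\lambda|^{-1/2}$. Let $\|F\|_{\E_p}\le1$ and $U=(u,v,\theta):=(\lambda-A_p^{B'})^{-1}F$. Then $\|U\|_{\E_p}\le Ct^2$. The graph norm is equivalent to the norm of $\E_p^{(2)}$, so $\|U\|_{\E_p^{(2)}}\le C$. By interpolation, $\|u\|_{H^3_p}+\|\theta\|_{H^1_p}\le Ct$. Thus $G:=B'U$ satisfies
\[
\|G\|_{H^2_p\times H^1_p\times H^1_p}+t^{-1}\|G\|_{H^1_p\times L^p\times L^p}\le Ct .
\]

The difference $V:=(\lambda-A_p^0)^{-1}F-U$ solves the problem in Theorem~\ref{DS}~b) with these data. Only the trace of $g_1$ matters. So we may replace $g_1$ by $\chi g_1$, where $\chi=1$ near $\Gamma$, $\chi=0$ on $\Omega\setminus\Gamma_t$, and $|\nabla^j\chi|\le Ct^{-j}$ for $j\le2$. By \eqref{strip},
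\[
\sum_{j=0}^2t^{j-2}\|\chi g_1\|_{H^j_p}
\le C\big(\|g_1\|_{H^2_p}+t^{\frac1p-2}\|g_1\|_{H^1_p}\big)\le Ct^{1/p}.
\]
It follows that
\[
\|(\lambda-A_p^{B'})^{-1}-(\lambda-A_p^0)^{-1}\|\le C|\lambda|^{-1-\frac1{2p}} .
\]
The same holds with $B_*$ in place of $B'$. Hence the resolvents of $A_p^{B'}$ and $A_p$ differ by a term that is integrable along the Dunford contour. For $\lambda_2>\lambda_1$, this gives $\|\varphi(\lambda_2-A_p^{B'})-\varphi(\lambda_2-A_p)\|\le C\|\varphi\|_\infty$, on a suitable sector of angle less than $\frac\pi2$. Theorem~\ref{main}~c) completes the proof.
\end{proof}

\section{The case of a re-entrant corner}

For $N=2$, condition \eqref{range} reduces to $1<p<q_0$ with $q_0>4$. We show that the number $4$ cannot be increased. The construction starts from the corner singularities of the static plate, which were found by Williams \cite{Williams}.

\begin{theorem}\label{corner}
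Let $N=2$, $-1<\beta<1$ and $p>4$. There is a bounded polygon $\Omega$ such that $(\lambda-A_2)^{-1}\E_p\not\subset\E_p$ for every $\lambda>0$. In particular, the semigroup generated by $A_2$ does not restrict to a $C_0$-semigroup in $\E_p$.
\end{theorem}

\begin{proof}
\textbf{(i)} In polar coordinates $(r,\varphi)$, consider the sector $|\varphi|<\omega$ with $\frac\pi2<\omega<\pi$. The functions
\begin{equation}\label{ansatz}
w=r^{z+1}\big(c_1\cos(z+1)\varphi+c_2\cos(z-1)\varphi\big)
\end{equation}
are biharmonic, with $\Delta w=4zc_2r^{z-1}\cos(z-1)\varphi$. For $\theta=0$, the first two expressions in \eqref{1-2} are $\Delta w-(1-\beta)\partial_r^2w$ and $\partial_\nu\Delta w+(1-\beta)\partial_r^2\partial_\nu w$. On both edges they equal $zr^{z-1}\ell_1$ and $-z(z-1)r^{z-2}\ell_2$, where
\begin{align*}
\ell_1&=-(1-\beta)(z+1)c_1\cos(z+1)\omega+\big(3+\beta-(1-\beta)z\big)c_2\cos(z-1)\omega,\\
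\ell_2&=(1-\beta)(z+1)c_1\sin(z+1)\omega+\big(3+\beta+(1-\beta)z\big)c_2\sin(z-1)\omega .
\end{align*}
The map $(c_1,c_2)\mapsto(\ell_1,\ell_2)$ has determinant $-(1-\beta)(z+1)\,d(z,\omega)$, where
\[
d(z,\omega):=(3+\beta)\sin2z\omega-(1-\beta)z\sin2\omega .
\]
Since $d(\frac12,\pi)=0\ne\partial_zd(\frac12,\pi)$, there is a real zero $z=z(\omega)$ with $z\to\frac12$ as $\omega\to\pi$. For this zero,
\[
d(z+2,\omega)=2\sin2\omega\,\big[(3+\beta)\cos(2z+2)\omega-(1-\beta)\big],
\]
and the bracket tends to $-4$. So we can fix $\omega<\pi$ such that
\[
0<z<1-\tfrac2p,\qquad d(z,\omega)=0,\qquad d(z+2,\omega)\ne0,\qquad\sin(z+1)\omega\ne0 .
\]

\textbf{(ii)} Let $u_0\ne0$ be of the form \eqref{ansatz} with $\ell_1=\ell_2=0$, and let $\lambda>0$. Put
\[
\theta_0:=-\lambda u_0+c_3r^{z+1}\cos(z+1)\varphi,\qquad
u_1:=\frac{\lambda c_2}{8(z+1)}\,r^{z+3}\cos(z-1)\varphi+w_1,
\]
where $w_1$ is of the form \eqref{ansatz} with $z+2$ in place of $z$. Then
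\[
\Delta\theta_0=-\lambda\Delta u_0,\qquad\Delta^2u_1+\Delta\theta_0=0 .
\]
As $\sin(z+1)\omega\ne0$, we can choose $c_3$ so that $\partial_\nu\theta_0=0$ on the edges. As $d(z+2,\omega)\ne0$, we can then choose $w_1$ so that $(u_1,\theta_0)$ satisfies \eqref{1-2} on the edges.

Extend $\cC\nabla^2u_0$ and $\cC\nabla^2u_1+\theta_0I$ by zero to $\R^2$, and apply $\Div\Div$. By \eqref{green}, the two resulting distributions are supported at the origin. They are homogeneous of the non-integer degrees $z-3$ and $z-1$, so they vanish.

\textbf{(iii)} Let $\Omega$ be a bounded polygon that coincides with the sector in the unit disc. Let $\chi$ be a smooth radial function, supported in this disc and equal to $1$ near $0$. Put
\[
\theta:=\chi\theta_0,\qquad u:=\chi(u_0+u_1)+\tilde u .
\]
Here $\tilde u$ is smooth, vanishes near all vertices, and satisfies $\tilde u=\partial_\nu\tilde u=0$ on $\Gamma$. Its second and third normal derivatives are chosen to cancel the errors that $\chi$ produces in \eqref{1-2}.

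We have $\theta\in H^2(\Omega)$ and $\partial_\nu\theta=0$. Together with (ii) and \eqref{green}, this shows that $U:=(u,\lambda u,\theta)\in D(A_2)$. The first component of $(\lambda-A_2)U$ is zero. Near the origin,
\[
(\lambda-A_2)U=(0,\ \lambda^2u,\ \lambda\theta_0-\lambda\Delta u_1),
\]
which is bounded, and elsewhere all functions are smooth. Hence $(\lambda-A_2)U\in\E_p$. On the other hand, $\nabla^2u=\nabla^2u_0+O(r^{z+1})$ near $0$, where $\nabla^2u_0\ne0$ is homogeneous of degree $z-1$. Since $(1-z)p>2$, we conclude that $U\notin\E_p$. The last assertion follows because the resolvent is the Laplace transform of the semigroup.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon}
S.~Agmon.
\newblock {\em Lectures on elliptic boundary value problems}.
\newblock Van Nostrand, Princeton, 1965.

\bibitem{Auscher}
P.~Auscher.
\newblock On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\R^n$ and related estimates.
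\newblock {\em Mem. Amer. Math. Soc.}, 186(871), 2007.

\bibitem{AM}
P.~Auscher and J.~M. Martell.
\newblock Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I: General operator theory and weights.
\newblock {\em Adv. Math.}, 212:225--276, 2007.

\bibitem{Barton}
A.~Barton.
\newblock Perturbation of well posedness for higher order elliptic systems with rough coefficients.
\newblock arXiv:1604.00062.

\bibitem{BK}
S.~Blunck and P.~C. Kunstmann.
\newblock Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus.
\newblock {\em Rev. Mat. Iberoamericana}, 19:919--942, 2003.

\bibitem{Davies}
E.~B. Davies.
\newblock {\em Heat kernels and spectral theory}.
\newblock Cambridge University Press, 1989.

\bibitem{DHP}
R.~Denk, M.~Hieber, and J.~Pr\"uss.
\newblock $\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type.
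\newblock {\em Mem. Amer. Math. Soc.}, 166(788), 2003.

\bibitem{DRS}
R.~Denk, R.~Racke, and Y.~Shibata.
\newblock $L_p$ theory for the linear thermoelastic plate equations in bounded and exterior domains.
\newblock {\em Adv. Differential Equations}, 14:685--715, 2009.

\bibitem{DR}
R.~Denk and F.~B. Roodenburg.
\newblock Higher-order regularity for a structurally damped plate equation on rough domains.
\newblock arXiv:2602.24103, 2026.

\bibitem{DSS}
R.~Denk, J.~Saal, and J.~Seiler.
\newblock Bounded $H_\infty$-calculus for pseudodifferential Douglis--Nirenberg systems of mild regularity.
\newblock arXiv:0801.3748.

\bibitem{DS17}
R.~Denk and Y.~Shibata.
\newblock Maximal regularity for the thermoelastic plate equations with free boundary conditions.
\newblock {\em J. Evol. Equ.}, 17:215--261, 2017.

\bibitem{DS19}
R.~Denk and Y.~Shibata.
\newblock Generation of semigroups for the thermoelastic plate equation with free boundary conditions.
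\newblock arXiv:1806.10401, 2018.

\bibitem{DK}
H.~Dong and D.~Kim.
\newblock The conormal derivative problem for higher order elliptic systems with irregular coefficients.
\newblock arXiv:1203.1499.

\bibitem{FN}
S.~Fackler and T.~Nau.
\newblock Local strong solutions for the non-linear thermoelastic plate equation on rectangular domains in $L^p$-spaces.
\newblock arXiv:1312.6284.

\bibitem{Haase}
M.~Haase.
\newblock {\em The functional calculus for sectorial operators}.
\newblock Birkh\"auser, Basel, 2006.

\bibitem{Lagnese}
J.~E. Lagnese.
\newblock {\em Boundary stabilization of thin plates}.
\newblock SIAM, Philadelphia, 1989.

\bibitem{LT}
I.~Lasiecka and R.~Triggiani.
\newblock Analyticity of thermo-elastic semigroups with free boundary conditions.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 27:457--482, 1998.

\bibitem{LR}
Z.-Y. Liu and M.~Renardy.
\newblock A note on the equations of a thermoelastic plate.
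\newblock {\em Appl. Math. Lett.}, 8(3):1--6, 1995.

\bibitem{McM}
A.~McIntosh and S.~Monniaux.
\newblock Hodge--Dirac, Hodge--Laplacian and Hodge--Stokes operators in $L^p$ spaces on Lipschitz domains.
\newblock {\em Rev. Mat. Iberoam.}, 34:1711--1753, 2018.

\bibitem{MM}
I.~Mitrea and M.~Mitrea.
\newblock {\em Multi-layer potentials and boundary problems for higher-order elliptic systems in Lipschitz domains}.
\newblock Lecture Notes in Math. 2063. Springer, 2013.

\bibitem{NS}
Y.~Naito and Y.~Shibata.
\newblock On the $L_p$ analytic semigroup associated with the linear thermoelastic plate equations in the half-space.
\newblock {\em J. Math. Soc. Japan}, 61:971--1011, 2009.

\bibitem{Ouhabaz}
E.~M. Ouhabaz.
\newblock {\em Analysis of heat equations on domains}.
\newblock Princeton University Press, 2005.

\bibitem{Savare}
G.~Savar\'e.
\newblock Regularity results for elliptic equations in Lipschitz domains.
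\newblock {\em J. Funct. Anal.}, 152:176--201, 1998.

\bibitem{Shen}
Z.~Shen.
\newblock {\em Periodic homogenization of elliptic systems}.
\newblock Birkh\"auser, Cham, 2018.

\bibitem{Stein}
E.~M. Stein.
\newblock {\em Singular integrals and differentiability properties of functions}.
\newblock Princeton University Press, 1970.

\bibitem{Verchota}
G.~C. Verchota.
\newblock The biharmonic Neumann problem in Lipschitz domains.
\newblock {\em Acta Math.}, 194:217--279, 2005.

\bibitem{Williams}
M.~L. Williams.
\newblock Surface stress singularities resulting from various boundary conditions in angular corners of plates under bending.
\newblock In {\em Proc. First U.S. National Congress of Applied Mechanics}, pages 325--329. ASME, 1952.

\end{thebibliography}
\end{document}
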